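\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{On the growth rate of the number of embeddings\\ of minimally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_d(n)$ be the largest number of complex embeddings of a minimally rigid graph with $n$ vertices in dimension $d$. Bartzos, Emiris and Schicho bounded its exponential growth rate by $2\binom{2d}{d}^{1/2}$, and later work gained a factor $\sqrt2$. We prove that for $d\ge3$ the rate is
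\[
2^{1-d}\binom{2d}{d}\bigl(1+\Theta(1/d)\bigr),
\]
both in $\CC^d$ and on the sphere. The correction term is positive for every $d\geq 3$. The upper bound comes from counting orientations with determinantal weights. The lower bound comes from cliques joined by a random matching. We also show that a planar minimally rigid graph in dimension $3$ has at most $6^{n-3}$ embeddings.
\end{abstract}

\section{Introduction}

A simple graph $G=(V,E)$ with $n>d$ vertices is \emph{rigid} in dimension $d$ if the edge lengths of a generic placement $V\to\RR^d$ are shared by only finitely many placements, up to rigid motions. It is \emph{minimally rigid} if this fails as soon as an edge is deleted. In that case $|E|=dn-\binom{d+1}2$, and the number $e(W)$ of edges inside a vertex set $W$ obeys Maxwell's condition
\begin{equation}\label{eq:maxwell}
e(W)\le d|W|-\binom{d+1}{2}\qquad\text{whenever } |W|\ge d .
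\end{equation}
Minimally rigid graphs in dimension $3$ are called \emph{Geiringer graphs}.

Put $q(x)=x_1^2+\dots+x_d^2$. We write $c_d(G)$ for the number of solutions $x\colon V\to\CC^d$ of
\[
q(x_u-x_v)=\lambda_{uv}\qquad(uv\in E)
\]
for generic $\lambda$, modulo translations and rotations. It bounds the number of real embeddings for generic lengths. The corresponding number on the complex $d$-sphere is $c^\circ_d(G)$. The maxima over all minimally rigid graphs with $n$ vertices are $c_d(n)$ and $c_d^\circ(n)$. We study how fast these grow with $n$.

\paragraph{Previous work.}
B\'ezout's theorem gives $c_d(n)=O(2^{dn})$. Neither determinantal varieties \cite{BS} nor the mixed volume computations of \cite{ST} lowered the base $2^d$. Bartzos, Emiris and Schicho \cite{BES} expressed the multihomogeneous B\'ezout (m-B\'ezout) bound through orientations and permanents. They obtained the base $2\binom{2d}{d}^{1/2}$, which is below $2^d$ for $d\ge5$. With an estimate of Felsner and Zickfeld \cite{FZ}, they also obtained $O(7.1131^n)$ for planar Geiringer graphs.

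Bartzos, Emiris and Vidunas \cite{BEV} improved the base for all $d\geq2$. The best published base that we know is that of Bartzos, Emiris and Tzamos \cite{BET},
\begin{equation}\label{eq:BET}
\sqrt{2\binom{2d}{d}}=\Theta\bigl(2^d d^{-1/4}\bigr).
\end{equation}
For $d=3$ it equals $6.32\ldots$, so it supersedes the planar bound as well. Lower bounds have been obtained by gluing copies of small graphs whose embeddings were counted by computer \cite{GKT,Gra}.

A related question concerns Eulerian orientations. A $2d$-regular graph has at least $\kappa_d^n$ of them \cite{LW,Sch}, where
\[
\kappa_d=2^{-d}\binom{2d}{d}
\]
is Pauling's estimate. The excess over this estimate is connected with short cycles \cite{SVY} and with spanning trees \cite{IMZ}. For simple regular graphs, the excess entropy per vertex was conjectured to vanish as $d\to\infty$. This is proved under additional hypotheses in \cite{HIMZ}, and a general solution is reported in \cite[Appendix E.3]{Li}.

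\paragraph{Our contribution.}
Set
\[
\beta_d=2\kappa_d=2^{1-d}\binom{2d}{d}\sim\frac{2^{d+1}}{\sqrt{\pi d}} .
\]

\begin{theorem}\label{thm:upper}
For all $n>d\ge3$,
\[
c_d(n)\le c_d^\circ(n)\le\Bigl(\beta_d\,(1+d^2/3)^{1/d}\Bigr)^n .
\]
Moreover, there is an absolute constant $d_0$ such that $c_d^\circ(n)\le\bigl(\beta_d\,e^{5/d}\bigr)^n$ for all $n>d\ge d_0$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge3$ and $a=\lfloor (d+3)/2\rfloor$. Then
\[
\liminf_{n\to\infty}c_d(n)^{1/n}\ \ge\ \beta_d\left(1+\binom a3\frac1{(2d-1)^3}\right)^{1/a}\ >\ \beta_d\,e^{1/(300d)} .
\]
\end{theorem}

Together they give the leading term of the growth rate and the exact order of the next one.

\begin{corollary}\label{cor:main}
There is an absolute constant $C$ such that, for every $d\ge3$ and all $n$ large enough in terms of $d$,
\[
\beta_d\Bigl(1+\frac1{300d}\Bigr)\le c_d(n)^{1/n}\le c_d^\circ(n)^{1/n}\le\beta_d\Bigl(1+\frac Cd\Bigr).
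\]
\end{corollary}

The explicit base in Theorem~\ref{thm:upper} is smaller than \eqref{eq:BET} for every $d\ge7$, by a factor of order $d^{1/4}$; see Table~\ref{tab}. For $3\le d\le6$ it does not improve on \eqref{eq:BET}. For $d=3$, Theorem~\ref{thm:lower} gives Geiringer graphs with more than $5.01^n$ embeddings. A separate argument improves the planar bound.

\begin{theorem}\label{thm:planar}
A planar Geiringer graph with $n$ vertices has at most $6^{n-3}$ embeddings, in $\CC^3$ and on the $3$-sphere.
\end{theorem}

Section~\ref{sec:prelim} sets up the algebraic systems. Section~\ref{sec:upper} proves Theorems~\ref{thm:upper} and~\ref{thm:planar}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:open} lists what remains open. All logarithms are natural.

\section{Henneberg steps and algebraic formulation}\label{sec:prelim}

\subsection{Orientations and the m-B\'ezout bound}

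A Henneberg step of type H1 adds a vertex of degree $d$. It preserves minimal rigidity and doubles the number of embeddings. In particular $c_d(n)$ increases with $n$. Dewar and Grasegger \cite{DG} proved that $c_d(G)\le c_d^\circ(G)$ for every minimally rigid graph $G$.

\begin{definition}
Let $\Gamma$ be a multigraph, possibly with loops, on a vertex set $U\cup\{\rho\}$, where $\rho\notin U$ is the \emph{root}. Each edge consists of two half-edges. A \emph{$d$-orientation} declares one half of each edge to be its tail and the other its head, so that every vertex of $U$ carries exactly $d$ tails and $\rho$ carries none. The set of $d$-orientations is denoted by $\cH(\Gamma)$.
\end{definition}

Suppose that $G$ contains a complete graph $K_d$. Deleting the edges of $K_d$ and merging its vertices into a root gives a rooted multigraph $G/K_d$. The following is the m-B\'ezout bound, with the arrows of \cite{BES} reversed.

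\begin{proposition}[{\cite[Sections 3.1 and 3.2]{BES}}]\label{prop:mB}
If $G=(V,E)$ is minimally rigid in dimension $d$ and contains $K_d$, then both $c_d(G)$ and $c_d^\circ(G)$ are at most $2^{|V|-d}\,|\cH(G/K_d)|$.
\end{proposition}

\subsection{Anchored systems}

If $G$ contains $K_d$, then $c_d(G)$ is the number of solutions of the remaining edge equations, for generic lengths and a generic fixed position of $K_d$. A solution of a square system is \emph{nondegenerate} if the Jacobian matrix is invertible there. Such solutions survive small perturbations. Hence there are at most $c_d(G)$ of them for \emph{any} lengths and \emph{any} position of $K_d$. We need a slightly more flexible statement.

\begin{lemma}\label{lem:anchor}
Fix points $p_1,\dots,p_L\in\CC^d$, called \emph{anchors}. Consider $dn$ equations in $x_1,\dots,x_n\in\CC^d$, each of one of the forms
\[
q(x_u-x_v)=\lambda,\qquad q(x_u-p_c)=\lambda,\qquad x_{u,i}=\lambda,
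\]
with arbitrary right-hand sides. This system has at most $c_d(n+L+d)$ nondegenerate solutions.
\end{lemma}

\begin{proof}
Assume that there is at least one. Replace each equation $x_{u,i}=\lambda$ by $x_{u,i}-q(x_u)/(2R)=\lambda$. For large $R$, all nondegenerate solutions survive. The new equation reads $q(x_u-Re_i)=R^2-2R\lambda$, where $e_i$ is the $i$-th unit vector.

Regard $Re_1,\dots,Re_d$ as a fixed $K_d$. Turn each anchor into a free vertex joined to this $K_d$, with the lengths that it currently has. The vectors $p_c-Re_i$, $1\le i\le d$, are independent for large $R$, so the solutions remain nondegenerate.

We now have the edge equations of a graph $G\supset K_d$ with $n+L+d$ vertices and $d(n+L+d)-\binom{d+1}2$ edges. The gradients of its squared edge lengths are independent at one point, hence at a generic real point. So $G$ is simple and minimally rigid, and the number of solutions under consideration is at most $c_d(G)$.
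\end{proof}

\section{Estimating m-B\'ezout bounds}\label{sec:upper}

We give each orientation a determinantal weight. We first show that the total weight is essentially at most $\kappa_d^n$, for every multigraph. We then use Maxwell's condition to show that each weight is at least $e^{-O(n/d)}$, unless the degrees are so irregular that there are few orientations anyway.

\subsection{A weighted count of orientations}

Give each edge $e$ of a rooted multigraph $\Gamma$ a number $z_e\in(0,1]$. For $\cO\in\cH(\Gamma)$, let $A_\cO$ be the $U\times U$ matrix whose $(u,v)$ entry is the sum of $z_e/d$ over the edges directed from $u$ to $v$. Put
\[
\Phi(\Gamma)=\sum_{\cO\in\cH(\Gamma)}\det(I-A_\cO).
\]
The next proof adapts the vertex splitting of Lieb and Wu \cite{LW} and Schrijver \cite{Sch}. The weight is suggested by the BEST theorem on Euler tours. Averages of determinants over random permutations are used in a similar way in \cite{MSS}.

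\begin{lemma}\label{lem:weighted}
If $|U|=n$, then $\Phi(\Gamma)\le\kappa_d^{\,n}\prod_e z_e^{-1/3}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is clear if $n=0$ or $\cH(\Gamma)=\emptyset$. Otherwise $\Gamma$ has $dn$ edges, so some $v\in U$ carries $d+j$ half-edges with $0\le j\le d$.

A \emph{pairing} is a set $\pi$ of $j$ disjoint pairs of half-edges at $v$. It is \emph{compatible} with $\cO$ if each pair consists of a head and a tail; the unpaired half-edges are then tails. There are $(d+j)!/\bigl((d-j)!\,j!\,2^j\bigr)$ pairings, and each $\cO$ is compatible with $d!/(d-j)!$ of them.

Let $B_\cO$ be the matrix indexed by edges whose $(e,f)$ entry is $z_e/d$ if the head of $e$ and the tail of $f$ are at the same vertex, and $0$ otherwise. The identity $\det(I-XY)=\det(I-YX)$ gives $\det(I-A_\cO)=\det(I-B_\cO)$. The edges entering $v$ and the edges leaving $v$ index a $j\times d$ block of $B_\cO$, of rank at most one. For a compatible $\pi$, define $B_\cO^\pi$ by changing this block: its $(e,f)$ entry becomes $z_e$ if $\pi$ pairs the head of $e$ with the tail of $f$, and $0$ otherwise.

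Choose $\pi$ uniformly among the compatible pairings. Each entry of the new block has the old entry as its mean. Each minor of order at least two has mean zero, because exchanging two columns preserves the distribution of the block. The full determinant is an affine function of the minors of the block. Therefore
\begin{equation}\label{eq:average}
\det(I-A_\cO)=\frac{(d-j)!}{d!}\sum_{\pi\text{ compatible with }\cO}\det(I-B_\cO^\pi).
\end{equation}

Now fix a pairing $\pi$ that is compatible with some orientation. Gluing the paired half-edges partitions the edges into trails of three kinds:
\begin{enumerate}
\item closed trails, which consist of loops at $v$;
\item trails with both ends away from $v$, including the edges that avoid $v$;
\item trails with exactly one end at an unpaired half-edge of $v$.
\end{enumerate}
For a trail $C$ put $z_C=\prod_{e\in C}z_e$. The trails of the second kind, with these weights, are the edges of a rooted multigraph $\Gamma_\pi$ on $(U\setminus\{v\})\cup\{\rho\}$. Trails of the third kind must be directed away from $v$. So an orientation $\cO$ compatible with $\pi$ amounts to an orientation $\cO'\in\cH(\Gamma_\pi)$ and one of two directions on each closed trail.

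Expand $\det(I-B^\pi_\cO)$ over families of disjoint cycles in the weighted digraph of $B^\pi_\cO$. Each closed trail is an isolated cycle of this digraph. Trails of the third kind meet no cycle. The other cycles correspond to those of $B_{\cO'}$, with the same weights and the same disjointness relations. Hence
\[
\det(I-B_\cO^\pi)=\det(I-B_{\cO'})\prod_{C\text{ closed}}(1-z_C).
\]
Summing \eqref{eq:average} over $\cO$ gives
\[
\Phi(\Gamma)=\frac{(d-j)!}{d!}\sum_\pi\Phi(\Gamma_\pi)\prod_{C\text{ closed}}2(1-z_C),
\]
where $\pi$ runs over the pairings compatible with some orientation. On $[0,1]$ we have $2(1-z)z^{1/3}\le\frac32\,4^{-1/3}<1$. By induction,
\[
\Phi(\Gamma)\le 2^{-j}\binom{d+j}{j}\,\kappa_d^{\,n-1}\prod_e z_e^{-1/3}.
\]
The factor $2^{-j}\binom{d+j}j$ is nondecreasing for $0\le j\le d$, and equals $\kappa_d$ at $j=d$.
\end{proof}

\subsection{Using Maxwell's condition}

In this subsection $d\geq3$ and $\Gamma=G/K_d$, where $G$ is minimally rigid and $|U|=n$. For $\cO\in\cH(\Gamma)$, let $P=P_\cO$ be the $U\times U$ matrix with entry $1/d$ for each directed edge and $0$ elsewhere. Its row sums are at most $1$. Lemma~\ref{lem:weighted} with all weights equal to $z\in(0,1)$ says that
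\begin{equation}\label{eq:total}
\sum_{\cO\in\cH(\Gamma)}\det(I-zP_\cO)\le\kappa_d^{\,n}z^{-dn/3}.
\end{equation}
Since $G$ is simple, $\tr P=\tr P^2=0$, so
\begin{equation}\label{eq:logdet}
-\log\det(I-zP)=\sum_{k\ge3}\frac{z^k}{k}\tr P^k .
\end{equation}

The indegree $i_v=\deg(v)-d$ of $v\in U$ does not depend on $\cO$. We measure irregularity by
\[
\gamma=\frac1{dn}\sum_{v\in U}\max(i_v-d,0).
\]

\begin{lemma}\label{lem:regular}
If $|\cH(\Gamma)|\ge\kappa_d^{\,n}$, then $\gamma\le\gamma_d:=2\log(16d)/\sqrt d$.
\end{lemma}

\begin{proof}
An orientation is determined by the edges inside $U$, and each of these lies in the stars of two vertices of $U$. Shearer's inequality \cite{CGFS} therefore gives $|\cH(\Gamma)|^2\le\prod_{v\in U}\binom{d+i_v}{d}$; compare \cite{Sch}.

Let $t=d^{-1/2}$. For $i\le d$ use $\binom{d+i}d\le2^{d+i}$. For $i>d$ use $\binom{d+i}{d}\bigl(\frac{1-t}2\bigr)^d\bigl(\frac{1+t}2\bigr)^i\le1$, which gives
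\[
\binom{d+i}{d}\le2^{d+i}(1-t^2)^{-d}(1+t)^{-(i-d)}\le4\cdot2^{d+i}(1+t)^{-(i-d)} .
\]
As $\sum_v i_v\le dn$, we get $|\cH(\Gamma)|^2\le4^{(d+1)n}(1+t)^{-\gamma dn}$. Since $\kappa_d^2\ge4^d/(4d)$, the hypothesis implies $(1+t)^{\gamma d}\le16d$. Finally, $\log(1+t)\ge t/2$.
\end{proof}

The next lemma is a Cheeger-type estimate for the random walk $P$. The uniform measure need not be stationary for this walk, so we compare $P$ with a matrix whose column sums are also at most $1$.

\begin{lemma}\label{lem:det}
If $\gamma\le\gamma_d\le1$, then for every $\cO\in\cH(\Gamma)$ and $0<z_0<1$,
\[
-\log\det(I-z_0P_\cO)\le\frac nd\Bigl(4.1+4\gamma_d^{1/5}\log\frac1{1-z_0}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\Sigma(X)$ for the sum of the entries of a matrix $X$. Obtain $T$ from $P$ by multiplying column $v$ by $d/\max(d,i_v)$. Then $0\le T\le P$ entrywise, all row and column sums of $T$ are at most $1$, and $\Sigma(P-T)=\gamma n$. For $0\le y<1$ put
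\[
R_y=(1-y)(I-yP)^{-1},\qquad \widetilde R_y=(1-y)(I-yT)^{-1}.
\]

\emph{First step: every entry of $T^2\widetilde R_y$ is at most $\sqrt2\,(1-y)^{1/4}/d$.}
For every $W\subseteq U$,
\[
\sum_{u,v\in W}T_{uv}\le \frac{e(W)}d\le|W|-\tfrac12\min(|W|,d).
\]
This follows from \eqref{eq:maxwell} if $|W|\ge d$, and from $e(W)\le\binom{|W|}2$ otherwise. Let $f\in\RR^U$ be nonnegative, and let $\sigma$ be the largest sum of at most $d$ of the numbers $f_u^2$. Integrating the last inequality over the level sets of $f^2$ gives
\[
m:=\sum_{u,v}T_{uv}\min(f_u,f_v)^2\le\|f\|^2-\sigma/2 .
\]
Also $\sum_{u,v} T_{uv}\max(f_u,f_v)^2\le2\|f\|^2-m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cheeger}
\langle f,Tf\rangle^2\le m\,(2\|f\|^2-m)\le\|f\|^4-\sigma^2/4 .
\end{equation}

Let $g$ be a nonzero column of $T$, so that $\|g\|^2\le1/d$. Take $f=\widetilde R_yg$ and $\theta=\langle f,Tf\rangle/\|f\|^2\in[0,1]$. The inner product of $f-yTf=(1-y)g$ with $f$ gives $(1-y\theta)\|f\|\le(1-y)\|g\|$. We have $1-y\le1-y\theta$ and $(1-\theta^2)(1-y^2)\le(1-y\theta)^2$. So \eqref{eq:cheeger} yields
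\[
\sigma\le2\|f\|^2\sqrt{1-\theta^2}\le\frac2d\cdot\frac{(1-y)\sqrt{1-\theta^2}}{1-y\theta}\le\frac2d\sqrt{1-y}.
\]
The claim follows because $(Tf)_u^2\le\sum_vT_{uv}f_v^2\le\sigma/d$.

\emph{Second step: passing from $T$ to $P$.}
We have $P^k-T^k=\sum_{i<k}T^i(P-T)P^{k-1-i}$. The column sums of $T$ and the row sums of $P$ are at most $1$, so $\Sigma(P^k-T^k)\le k\gamma n$. Hence the nonnegative matrix $X=P^2R_y-T^2\widetilde R_y$ satisfies
\[
\Sigma(X)\le(1-y)\sum_{k\ge0}(k+2)y^k\gamma n\le\frac{2\gamma n}{1-y}.
\]
For $y\le z<1$ we have $P^3R_z=P^2R_yY$, where
\[
Y=\frac{1-z}{1-y}\Bigl(I+(z-y)P(I-zP)^{-1}\Bigr)P .
\]
The factor in front of the last $P$ is nonnegative, with row sums at most $1$. Thus $Y$ has entries in $[0,1/d]$, and $\Sigma(Y)\le n$. It follows that
\[
\tr(P^3R_z)=\tr(T^2\widetilde R_yY)+\tr(XY)\le\frac nd\Bigl(\sqrt2\,(1-y)^{1/4}+\frac{2\gamma}{1-y}\Bigr).
\]
The choice $1-y=\max(1-z,\gamma_d^{4/5})$ gives
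\[
\tr(P^3R_z)\le\frac nd\Bigl(\sqrt2\,(1-z)^{1/4}+4\gamma_d^{1/5}\Bigr).
\]

\emph{Third step: integration.}
By \eqref{eq:logdet},
\[
-\log\det(I-z_0P)=\int_0^{z_0}\frac{z^2}{1-z}\,\tr(P^3R_z)\,dz .
\]
It remains to note that $\sqrt2\int_0^1z^2(1-z)^{-3/4}dz=128\sqrt2/45<4.1$.
\end{proof}

\subsection{Asymptotic upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be minimally rigid with $n$ vertices. Add $d$ vertices by H1 steps, joining each new vertex to all earlier new ones. The new vertices form a $K_d$ in the resulting graph $G^+$. Let $\Gamma=G^+/K_d$, so that $|U|=n$. By Proposition~\ref{prop:mB},
\[
c_d(G)\le c^\circ_d(G)\le c_d^\circ(G^+)\le2^n|\cH(\Gamma)| .
\]
We may assume that $|\cH(\Gamma)|\ge\kappa_d^n$. It suffices to bound $\xi=\frac dn\log\bigl(|\cH(\Gamma)|/\kappa_d^{\,n}\bigr)$.

All entries of $P^k$ are at most $1/d$ for $k\ge1$, so $\tr P^k\le n/d$. By \eqref{eq:total} and \eqref{eq:logdet},
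\[
\xi\le\frac{d^2}3\log\frac1z+\log\frac1{1-z}-z-\frac{z^2}2 .
\]
Take $z=d^2/(d^2+3)\ge3/4$. The first term is at most $1$, and $z+z^2/2\geq1$. Hence $\xi\le\log(1+d^2/3)$, which is the first assertion.

For large $d$ we have $\gamma_d\le1$. Then \eqref{eq:total} with $z=1-d^{-3}$, together with Lemmas~\ref{lem:regular} and~\ref{lem:det}, gives
\[
\xi\le-\frac{d^2}{3}\log(1-d^{-3})+4.1+12\gamma_d^{1/5}\log d .
\]
The right-hand side depends only on $d$ and tends to $4.1$. This proves the second assertion.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
$d$ & $7$ & $8$ & $10$ & $30$\\ \hline\hline
upper bound of \cite{BES} & $117.2$ & $226.9$ & $860$ & $6.88\cdot10^8$\\ \hline
upper bound of \cite{BET} & $82.8$ & $160.4$ & $608$ & $4.86\cdot10^8$\\ \hline
explicit upper bound of Theorem~\ref{thm:upper} & $80.6$ & $148.2$ & $514$ & $2.66\cdot10^8$\\ \hline
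lower bound of Theorem~\ref{thm:lower} & $53.7$ & $100.6$ & $361$ & $2.20\cdot10^8$\\ \hline
\end{tabular}
\caption{Bases of the exponential bounds on $c_d(n)$, rounded.}\label{tab}
\end{table}

\subsection{Planar Geiringer graphs}

A planar Geiringer graph has $3n-6$ edges, so it is a triangulation. We fix its outer triangle. Its $3$-orientations correspond to Schnyder woods, which are related to the chromatic polynomial in \cite{SY}. The recursion below is modelled on the classical reduction of chromatic polynomials at a vertex of degree at most five, but the proof is direct.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $G$ be a plane triangulation whose outer triangle has three distinct vertices; we allow loops and parallel edges. Assign a variable $x_u$ to each inner vertex, and put $x_u=0$ at the outer vertices. The number $h(G)=|\cH(G/K_3)|$ is the coefficient of $\prod_{u\text{ inner}}x_u^3$ in the product of $x_u+x_w$ over the inner edges $uw$. By Proposition~\ref{prop:mB}, it suffices to prove $h(G)\le3^{n-3}$.

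If $G$ is not simple, it has a cycle of length $l\le2$. Suppose that $k$ vertices lie strictly inside this cycle. By Euler's formula, $3k+l-3<3k$ edges lie strictly inside it, so $h(G)=0$.

For simple $G$ we use induction, starting from $h(K_3)=1$. There are $3(n-3)$ inner edges, and some of them meet the outer triangle. So some inner vertex $v$ has degree $k\in\{3,4,5\}$. Call its neighbours $1,\dots,k$ in cyclic order. For a polynomial $f$, let $\Lambda(f)$ be the coefficient of $\prod_{u\ne v\text{ inner}}x_u^3$ in $f\cdot\prod(x_u+x_w)$, where the product is over the inner edges that avoid $v$. Then $h(G)=\Lambda(e_{k-3})$, where $e_j$ is the $j$-th elementary symmetric polynomial in $x_1,\dots,x_k$.

If $k=3$, then $h(G)=h(G-v)$. If $k=4$, then $e_1=(x_1+x_3)+(x_2+x_4)$, so $h(G)$ is the sum of $h$ over the two ways of adding a diagonal to $G-v$.

Let $k=5$. The pentagon around $v$ contains at most two outer edges, and if there are two then they are consecutive. We may thus assume that $12$ and $23$ are inner edges. For $i=1,2,3$, let $G_i$ be $G-v$ together with the two diagonals at $i$. We have
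\[
(x_1+x_3)(x_1+x_4)+(x_2+x_4)(x_2+x_5)+(x_3+x_5)(x_3+x_1)=e_2+f,
\]
where $f=x_1^2+x_2^2+x_3^2+x_1x_3-x_1x_2-x_2x_3$. Moreover,
\[
(x_1+x_2)(x_2+x_3)\,f=x_2^4+x_2(x_1+x_3)(x_1^2+x_3^2)+x_1x_3(x_1^2+x_1x_3+x_3^2)
\]
has nonnegative coefficients. Hence $\Lambda(f)\ge0$, and $h(G)\le h(G_1)+h(G_2)+h(G_3)\le3^{n-3}$.
\end{proof}

\section{On the tightness of the upper bound}\label{sec:lower}

Many orientations do not guarantee many embeddings, because the m-B\'ezout bound also accounts for solutions at infinity. We therefore count nondegenerate solutions in a bounded region, by integrating the squared Jacobian determinant. This is the Kac--Rice method, applied here to a random graph.

Fix $d\ge3$ and put
\[
a=\lfloor(d+3)/2\rfloor\ge3,\qquad s=ad-\binom a2 .
\]
A \emph{block} is a copy of $K_a$ with $2d-a+1$ further half-edges, called \emph{stubs}, at each vertex. It has $2s$ stubs in total. We write $v(h)$ for the vertex of a stub $h$.

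\subsection{The equations of one block}

Let $S$ be a set of $s$ stubs, and let $y=(y_h)_{h\in S}$ be points of $\CC^d$. Define $F_{S,y}\colon(\CC^d)^a\to\CC^{ad}$ to have the components
\[
q(x_i-x_j)\quad(i<j),\qquad q(x_{v(h)}-y_h)\quad(h\in S).
\]
Let $t(S)$ be the number of orientations of $K_a$ in which, at each vertex, the outdegree and the number of stubs in $S$ add up to $d$. Put $m(S)=2^at(S)$ and $Z=\sum_Sm(S)$.

The first lemma is an instance of the even-subgraph expansion for Eulerian orientations; see \cite{BC}.

\begin{lemma}\label{lem:Z}
$2^{-s}Z\ge\beta_d^{\,a}\bigl(1+\binom a3(2d-1)^{-3}\bigr)$.
\end{lemma}

\begin{proof}
Independently at each vertex, give the sign $+1$ to a uniformly chosen set of $d$ of its $2d$ half-edges, and $-1$ to the others. Let $\sigma_{ij}$ be the sign at $i$ of the edge $ij$. Then
\[
\sum_St(S)=\binom{2d}{d}^{a}\,\EE\prod_{i<j}\frac{1-\sigma_{ij}\sigma_{ji}}2 .
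\]
At one vertex, the product of $1+\sigma X$ over all $2d$ signs is $(1-X^2)^d$. So a product of $k$ distinct signs there has mean $0$ for odd $k$, and mean $(-1)^{k/2}b_k$ for even $k$, where $b_k=\binom d{k/2}/\binom{2d}k$. Expand the product over $i<j$ as a sum over spanning subgraphs $H$ of $K_a$. The minus signs cancel, and we find
\[
2^{-s}Z=\beta_d^{\,a}\sum_{H\text{ with all degrees even}}\ \prod_{i=1}^a b_{\deg_H(i)} .
\]
Keep only the empty graph and the triangles, and note that $b_0=1$ and $b_2=1/(2d-1)$.
\end{proof}

Let $\phi=\phi_\eta$ be a continuous probability density on $\CC$, supported in $|\lambda|\le\eta$. Define
\[
w_S(x,y)=|\det DF_{S,y}(x)|^2\prod_{e=1}^{ad}\phi\bigl(F_{S,y}(x)_e\bigr).
\]
Below, $dx$ is Lebesgue measure and $\|\cdot\|_1$ is the total variation norm. The next lemma says that the m-B\'ezout bound is exact for one block. It also provides a distribution of the neighbours $y_h$ that is almost reproduced by the solutions.

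\begin{lemma}\label{lem:block}
There is a probability measure $\mu$ on $\CC^d$ with positive density such that the following hold whenever $m(S)>0$.
\begin{enumerate}
\item For almost every $y$, we have $\int w_S(x,y)\,dx=m(S)$.
\item Fix $i$, and let $\mu_\eta$ be the law of $x_i$ under the probability measure $m(S)^{-1}w_S(x,y)\,dx\,d\mu^{S}(y)$. Then $\|\mu_\eta-\mu\|_1\to0$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\cdot Y=\sum_kX_kY_k$ on $\CC^{d+2}$, and let $Q\subset\PP^{d+1}$ be the quadric $X\cdot X=0$. The map
\[
\iota(x)=\Bigl(x,\ \tfrac12(1-q(x)),\ \tfrac{\sqrt{-1}}2(1+q(x))\Bigr)
\]
identifies $\CC^d$ with the part of $Q$ where $\ell(X)=X_{d+1}-\sqrt{-1}\,X_{d+2}$ is nonzero. We have $\ell(\iota x)=1$ and $q(x-y)=-2\,\iota x\cdot\iota y$. A point of $Q$ is represented by a vector whose real and imaginary parts are orthonormal. So the real orthogonal group $O(d+2)$ acts transitively on $Q$. Let $\mu$ be the invariant probability measure. It has a smooth positive density, and gives full mass to $\CC^d$.

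With $Y_h=\iota y_h$, the system $F_{S,y}(x)=\lambda$ extends to $Q^a$ as
\begin{equation}\label{eq:homog}
-2X_i\cdot X_j=\lambda_{ij}\,\ell(X_i)\ell(X_j),\qquad -2X_{v(h)}\cdot Y_h=\lambda_h\,\ell(X_{v(h)})\ell(Y_h).
\end{equation}
Let $H_i$ be the hyperplane class of the $i$-th factor. These equations have classes $H_i+H_j$ and $H_{v(h)}$. Since $Q$ has degree $2$, their intersection number is $m(S)$. So whenever \eqref{eq:homog} has finitely many solutions, it has exactly $m(S)$, counted with multiplicity.

\emph{The case $\lambda=0$.} The equations $X_i\cdot X_j=0$ say that $X_1,\dots,X_a$ span a totally isotropic subspace, of some dimension $r\le a$. Such subspaces, if they exist, form a variety of dimension $r(d+2-r)-\binom{r+1}2$. The tuples with a given $r$ thus form a set of dimension at most
\[
g(r)=r(d+2-r)-\binom{r+1}2+a(r-1).
\]
By the choice of $a$, we have $g(r)-g(r-1)=d+3+a-3r\ge0$ for $r\le a$. Hence the dimension is at most $g(a)=s$.

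No point of $Q$ is orthogonal to all of $Q$. So each of the $s$ stub equations, with generic $Y_h$, lowers the dimension. Thus the solution set is finite for almost every $y$.

Draw $y$ from $\mu^S$, and then draw a solution with probability proportional to its multiplicity. The equations for $\lambda=0$ are invariant under $O(d+2)$. So the law of $X_i$ is invariant, and therefore equals $\mu$. In particular, for almost every $y$ all solutions lie in $(\CC^d)^a$.

\emph{Small $\lambda$.} Fix such a $y$. By compactness, for small $\lambda$ all solutions of \eqref{eq:homog} are close to those for $\lambda=0$. They form a projective subvariety of an affine chart, so they are finite in number. By conservation of local multiplicity, they converge with multiplicities to the solutions for $\lambda=0$. For almost every $\lambda$ they are nondegenerate, by Sard's theorem. Hence the polynomial map $F_{S,y}$ has degree $m(S)$.

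For a bounded continuous function $\psi$, the change of variables formula gives
\[
\int\psi(x)\,w_S(x,y)\,dx=\int\sum_{F_{S,y}(x)=\lambda}\psi(x)\prod_e\phi(\lambda_e)\,d\lambda .
\]
Taking $\psi=1$ proves the first assertion. By dominated convergence, the formula also shows that $\mu_\eta\to\mu$ weakly.

\emph{Convergence in norm.} Let $\tau_p$ be the translation by $p\in\CC^d$. The function $w_S$ is invariant under simultaneous translation of all $x_i$ and $y_h$. Therefore
\[
\|\tau_p\mu_\eta-\mu_\eta\|_1\le\|(\tau_p\mu)^S-\mu^S\|_1\le s\,\|\tau_p\mu-\mu\|_1 .
\]
This tends to $0$ with $p$, uniformly in $\eta$. So, for a continuous probability density $\chi$ supported close enough to $0$, both $\|\chi*\mu-\mu\|_1$ and $\sup_\eta\|\chi*\mu_\eta-\mu_\eta\|_1$ are as small as we wish. For fixed $\chi$, the densities $\chi*\mu_\eta$ converge pointwise to $\chi*\mu$, hence in $L^1$ by Scheff\'e's lemma. The second assertion follows.
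\end{proof}

\subsection{Joining blocks at random}

Fix $0<\delta<1/6$, and choose $\eta$ so that all the norms in Lemma~\ref{lem:block} are at most $\delta$. Let $D\subset\CC$ be a closed disc centred at $0$. Partition $\Omega=D^d$ into $L$ \emph{cells} of positive measure, and pick an anchor $p_c$ in each cell $c$. For a tuple of cells $\mathbf c=(c_h)_{h\in S}$ put
\[
\underline w_S(x,\mathbf c)=\inf\{w_S(x,y):y_h\in c_h\text{ for all }h\in S\},\qquad\mu(\mathbf c)=\prod_{h\in S}\mu(c_h).
\]
We take first $D$ large and then the cells small. By Lemma~\ref{lem:block} and the continuity of $w_S$, we can arrange that
\begin{equation}\label{eq:Zprime}
Z':=\sum_{S:\,m(S)>0}\ \sum_{\mathbf c}\mu(\mathbf c)\int_{\Omega^a}\underline w_S(x,\mathbf c)\,dx\ \ge\ (1-\delta)Z .
\end{equation}
These choices stay fixed from now on.

Take $N$ blocks. They have $n=aN$ vertices and $2M$ stubs, where $M=sN$. Choose a uniformly random perfect matching of the stubs. Independently, each matched pair becomes an edge with probability $1-\delta$. Otherwise the pair is \emph{broken}: one of its two stubs, chosen uniformly, is discarded, and the other is joined to the anchor $p_c$ with probability $\mu(c)/\mu(\Omega)$. The resulting random graph $\Gamma$ has $dn$ edges, of which $M$ are \emph{external} to the cliques.

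For $x\in\Omega^n$, let $f_e(x)$ be the value of $q$ on the difference of the endpoints of $e$. Let $J(x)$ be the $dn\times dn$ Jacobian matrix of $(f_e)$, and put $\Psi(x)=\prod_e\phi(f_e(x))$.

The row of $J$ for an external edge is a sum over its one or two stubs. A stub $h$ contributes $2(x_{v(h)}-y_h)$ in the columns of $v(h)$, where $y_h$ is the position of the other end of the edge. Let $J^\zeta$ be obtained by multiplying these contributions by independent uniform signs $\zeta_h$. We first estimate
\[
\mathcal I(\Gamma)=\int_{\Omega^n}\EE_\zeta|\det J^\zeta(x)|^2\,\Psi(x)\,dx ,
\]
and remove the signs afterwards.

\begin{lemma}\label{lem:moment}
For large $N$ we have $\EE\,\mathcal I(\Gamma)\ge\frac12\bigl(2^{-s}Z\,e^{-\omega(\delta)}\bigr)^N$, where $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Expand $\det J^\zeta$ by selecting one stub of each external edge. In each term, every row is supported in one block. So the term vanishes unless the set $S_b$ of selected stubs in each block $b$ has size $s$. Different selections carry orthogonal monomials in $\zeta$. Hence
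\begin{equation}\label{eq:expand}
\EE_\zeta|\det J^\zeta|^2\,\Psi=\sum_{(S_b)}\prod_{b=1}^Nw_{S_b}(x^b,y^b),
\end{equation}
where $x^b$ is the position of block $b$, and $y^b=(y_h)_{h\in S_b}$.

Let $\nu$ be the probability law on triples $(S,x,\mathbf c)$ with density $\mu(\mathbf c)\underline w_S(x,\mathbf c)/Z'$. Draw a triple from $\nu$ independently for each block. We say that a selected stub $h$ \emph{requests} the cell $c_h$, and that an unselected stub \emph{offers} the cell containing $x_{v(h)}$. The graph $\Gamma$ \emph{fits} the triples if each external edge has exactly one selected stub, and the other end of that edge lies in the requested cell.

Let $r_c$ and $o_c$ be the numbers of requests and offers of the cell $c$. Both families sum to $M$. Given $\Gamma$, the positions and the selection, at most one family of requests fits. So \eqref{eq:expand} implies
\begin{equation}\label{eq:fit}
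\EE\,\mathcal I(\Gamma)\ge(Z')^N\,\EE_{\nu^N}\left[\frac{\Pr_\Gamma(\Gamma\text{ fits})}{\prod_c\mu(c)^{r_c}}\right].
\end{equation}

We claim that requests and offers nearly balance. Regard $\underline w_S$ as a function of $(x,y)$ that vanishes if some point is outside $\Omega$. Since $\underline w_S\le w_S$, inequality \eqref{eq:Zprime} shows that the laws of $(S,x,y)$ with densities $\underline w_S/Z'$ and $w_S/Z$ differ by at most $2\delta$ in norm. Under the second law, given $S$, each $y_h$ has law $\mu$, and each $x_i$ has a law within $\delta$ of $\mu$. Thus
\[
\sum_c|\EE r_c-M\mu(c)|\le2\delta M,\qquad\sum_c|\EE o_c-M\mu(c)|\le3\delta M .
\]
Put $m_c=\min(r_c,o_c)$ and $k=M-\sum_cm_c=\frac12\sum_c|r_c-o_c|$. The number of cells is fixed. By the law of large numbers, $k\le3\delta M$ with probability at least $1/2$ when $N$ is large.

To produce fitting graphs, fix $m_c$ requests and $m_c$ offers of each cell $c$. Match them to each other and leave these pairs unbroken. Match the remaining $k$ selected stubs to the remaining $k$ unselected ones. Break those pairs, and join each of their selected stubs to the anchor of its requested cell. This shows that
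\[
\Pr\nolimits_\Gamma(\Gamma\text{ fits})\ge\frac{k!\,\prod_cm_c!}{(2M-1)!!}\,(1-\delta)^M\Bigl(\frac\delta2\Bigr)^k\prod_c\mu(c)^{r_c-m_c}.
\]
By the multinomial theorem, $\prod_cm_c!\,\mu(c)^{-m_c}\ge(M-k)!$. Also $(2M-1)!!\le2^MM!$. So the quotient in \eqref{eq:fit} is at least
\[
2^{-M}\binom Mk^{-1}(1-\delta)^M(\delta/2)^k .
\]
For $k\le3\delta M$ we have $\binom Mk\le(e/(3\delta))^{3\delta M}$. The lemma follows with
\[
\omega(\delta)=3\delta s\log\frac{2e}{3\delta^2}-(s+1)\log(1-\delta).\qedhere
\]
\end{proof}

\subsection{From Jacobians to embeddings}

Put $\varepsilon=\delta^2/\bigl(\operatorname{area}(D)\max\phi\bigr)$. A regularized determinant depends, up to a small error, only on the local structure of the graph. This principle is familiar from spanning tree counts \cite{Lyo}. It allows us to remove the signs, which have no effect on a tree.

\begin{lemma}\label{lem:signs}
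Outside an event of probability $e^{-\Omega(N\log N)}$, the graph $\Gamma$ satisfies
\[
|\det J^\zeta(x)|^2\le e^{3\delta dn}\det\bigl(J(x)^*J(x)+\varepsilon I\bigr)\qquad\text{for all }x\in\Omega^n\text{ and all }\zeta .
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $N$, $\Gamma$, $x$ or $\zeta$. The matrix $J^\zeta$ has bounded entries, and boundedly many nonzero entries in each row and column. So the spectrum of $A^\zeta=(J^\zeta)^*J^\zeta$ lies in a fixed interval $[0,K]$. Choose a polynomial $p$, of degree $r\geq1$, that is within $\delta$ of $\log(t+\varepsilon)$ on this interval.

The matching defines a $2s$-regular multigraph on the blocks. Call a block \emph{good} if its ball of radius $r$ induces a tree, and \emph{bad} otherwise. The contribution of a block to $\tr p(A^\zeta)$ is a sum over closed walks of length at most $r$ from that block, which may pause. Crossing an edge with stubs $h,h'$ contributes the sign $\zeta_h\zeta_{h'}$. Pausing at a block without a loop contributes no sign. A closed walk in a tree crosses each edge an even number of times. So the contribution of a good block does not depend on $\zeta$. Hence, for some constant $K'$,
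\[
\log\det(A^\zeta+\varepsilon I)\le\log\det(J^*J+\varepsilon I)+2\delta dn+K'\cdot\#\{\text{bad blocks}\}.
\]
Since $|\det J^\zeta|^2\le\det(A^\zeta+\varepsilon I)$, the required inequality holds unless more than $\delta dn/K'$ blocks are bad.

Each bad block is within distance $r$ of a cycle of length at most $2r+1$, and degrees are bounded. In the exceptional case there are therefore $j=\lceil\theta N\rceil$ vertex-disjoint such cycles, for some constant $\theta>0$. We may take $\theta$ so small that $j(2r+1)\le M/2$ for large $N$. There are at most $(4s^2N)^l$ possible cycles of length $l$. Any $u\le M/2$ prescribed pairs belong to the matching with probability at most $M^{-u}$. So the exceptional case has probability at most
\[
\frac1{j!}\Bigl(\sum_{l=1}^{2r+1}(4s)^l\Bigr)^j=e^{-\Omega(N\log N)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
For every outcome $\Gamma$,
\[
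\int_{\Omega^n}\det(J^*J+\varepsilon I)\,\Psi\,dx\le(1+\delta)^{2dn}\,c_d(n+L+d).
\]
\end{lemma}

\begin{proof}
Expansion in principal minors and the Cauchy--Binet formula give
\[
\det(J^*J+\varepsilon I)=\sum_{k=0}^{dn}\varepsilon^k\sum_{|A|=|B|=k}|\det J_{A,B}|^2,
\]
where $J_{A,B}$ is $J$ without the rows in $A$ and the columns in $B$. Up to sign, $\det J_{A,B}$ is the Jacobian determinant of the map that records $f_e(x)$ for $e\notin A$ and the coordinates of $x$ indexed by $B$. This map sends $\Omega^n$ into $\CC^{dn-k}\times D^k$. By Lemma~\ref{lem:anchor}, each point has at most $c_d(n+L+d)$ nondegenerate preimages.

Bound $\phi(f_e)$ by $\max\phi$ for $e\in A$, and change variables. We obtain
\[
\varepsilon^k\int_{\Omega^n}|\det J_{A,B}|^2\,\Psi\,dx\le\bigl(\varepsilon\operatorname{area}(D)\max\phi\bigr)^kc_d(n+L+d)=\delta^{2k}c_d(n+L+d).
\]
Finally, $\sum_k\binom{dn}k^2\delta^{2k}\le(1+\delta)^{2dn}$.
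\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The norm of $J^\zeta$ is bounded, so $\mathcal I(\Gamma)\le e^{O(N)}$ for every $\Gamma$. The exceptional event of Lemma~\ref{lem:signs} thus contributes $e^{-\Omega(N\log N)}$ to $\EE\,\mathcal I(\Gamma)$. By Lemma~\ref{lem:moment}, for large $N$ some non-exceptional $\Gamma$ has $\mathcal I(\Gamma)\ge\frac14(2^{-s}Ze^{-\omega(\delta)})^N$. Lemmas~\ref{lem:signs} and~\ref{lem:count} then give
\[
c_d(aN+L+d)\ge\tfrac14\bigl(2^{-s}Z\,e^{-\omega(\delta)-5\delta ad}\bigr)^N .
\]
Recall that $c_d(n)$ is increasing and that $L$ does not depend on $N$. Letting $N\to\infty$ and then $\delta\to0$, we get $\liminf c_d(n)^{1/n}\ge(2^{-s}Z)^{1/a}$. Lemma~\ref{lem:Z} gives the first inequality of the theorem.

For the second, put $u=\binom a3(2d-1)^{-3}$. Then $u\le(d+1)^3/(48(2d-1)^3)<1/50$, so $\log(1+u)\ge0.99u$. For $d=3$ we have $du/a=1/125$. For $d\ge4$,
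\[
\frac{du}a\ge\frac{d^2(d-2)}{24(2d-1)^3}\ge\frac{32}{24\cdot343}>\frac1{258},
\]
because the second expression increases with $d$. Hence $\frac1a\log(1+u)>1/(300d)$.
\end{proof}

Corollary~\ref{cor:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The finitely many dimensions $d<d_0$ are covered by the explicit bound, after enlarging $C$.

\section{Conclusion and open questions}\label{sec:open}

For $d\geq3$, the maximal number of complex embeddings grows at rate $\beta_d(1+\Theta(1/d))$. Our upper bound is an estimate of the m-B\'ezout bound. So no other method can lower the base given by the maximal m-B\'ezout bound by more than a factor $1+O(1/d)$.

We have not found the exact rate $\alpha_d=\limsup_n c_d(n)^{1/n}$ for any $d\ge3$. For large $d$, the quantity $d\log(\alpha_d/\beta_d)$ lies between $1/300$ and $5$. Neither constant is optimized, and we do not know whether this quantity converges. The embeddings produced in Section~\ref{sec:lower} are complex, and the proof does not say how many can be real. Finally, we do not expect the base $6$ in Theorem~\ref{thm:planar} to be optimal. Baxter's constant $3\sqrt3/2$ for Eulerian orientations of the triangular lattice \cite{Bax} suggests $3\sqrt3=5.19\ldots$ as the right value.

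\end{document}
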